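\documentclass[10pt]{article}
\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{algo}[thm]{Algorithm}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}
\newcommand{\h}{\sqrt{h}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Hd}{\mathscr{H}^{d-1}}
\newcommand{\av}[1]{\left\langle #1\right\rangle_n}

\title{A short proof of Brakke's inequality for multi-phase thresholding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Laux and Otto proved that limits of the multi-phase thresholding scheme satisfy Brakke's inequality, provided the time-integrated energies converge. We give an elementary proof of their theorem. As energy density we take the pointwise minimum of the convolutions that the scheme compares. Bounding this minimum by means of a single displaced iterate and expanding the Gaussian gives the localized inequality with its sharp constant. The proof includes compactness and the passage to the limit, and it relies only on textbook facts about functions of bounded variation.
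\end{abstract}

\section{Introduction}

Thresholding approximates mean curvature flow by alternating a Gaussian convolution with a pointwise choice of phase. The scheme goes back to Merriman, Bence and Osher \cite{MBO}. For two phases, Evans \cite{Evans} and Barles and Georgelin \cite{BG} deduced its convergence from the comparison principle. For more phases this principle is lost, and the analysis rests on the discovery of Esedo\u{g}lu and Otto \cite{EO} that the scheme is a minimizing movement for an approximation of the interfacial energy.

\medskip

Assuming that no energy is lost in the limit, Laux and Otto showed that the scheme converges to a distributional solution \cite{LO16} and that the limit satisfies Brakke's inequality \cite{LO}. The second result is our subject. Its proof localizes the minimizing movements principle and applies De Giorgi's variational interpolation to each localized problem. It then estimates the metric slopes, the interpolants, and the commutators created by the localization. Compactness, and the convergence of the energy densities and first variations, are imported from \cite{LO16}. The later papers \cite{LOnotes,LL}, which establish De Giorgi's inequality in place of Brakke's, also use the variational interpolation.

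\medskip

Recently, De Gennaro and Stuvard \cite{DS} obtained Brakke's inequality for a different discretization, the two-phase scheme of Almgren--Taylor--Wang and Luckhaus--Sturzenhecker. Their result is unconditional and holds in ambient dimension at most seven. They avoid the interpolation by comparing an iterate with its predecessor transported along an arbitrary smooth vector field, and they optimize over this field after passing to the limit. We follow the same dual strategy. In \cite{DS} the comparison accounts for one half of the dissipation. The other half requires a separate argument based on curvature estimates, and the localization requires a calibration.

\medskip

In this note we show that for thresholding one comparison yields the whole dissipation, already localized, if the energy is chosen suitably. We monitor the interaction of two \emph{consecutive} iterates, and we compare the iterate at step $n+1$ with a displaced copy of the iterate at step $n-1$. The monotonicity of such two-step energies is classical for finite threshold networks, see Goles, Fogelman-Souli\'e and Pellegrin \cite{GFP} and the earlier related work \cite{GO,PS}. Our observation is that displacing the competitor turns this monotonicity into Brakke's inequality. What remains is a Taylor expansion under one nonnegative measure, whose relevant moments converge by lower semicontinuity. No interpolation, metric slope or localized metric appears, and no result of the papers above is used.

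Section \ref{sec:main} states the theorem. Section \ref{sec:idea} explains the argument and lists its steps, and Section \ref{sec:proofs} contains the proofs.

\medskip

We first fix the setting. Let $\T=[0,\Lambda)^d$ be the flat torus. Integrals in $x$ are over $\T$ and integrals in $z$ are over $\R^d$. A \emph{partition} is a measurable map with values in the standard basis $\{\e_1,\dots,\e_P\}$ of $\R^P$. The surface tensions $\sigma=(\sigma_{ij})$ form a metric on the set of phases,
\begin{equation}\label{metric}
\sigma_{ii}=0,\qquad \sigma_{ij}=\sigma_{ji}>0\quad(i\neq j),\qquad \sigma_{ij}\le\sigma_{ik}+\sigma_{kj},
\end{equation}
and are conditionally negative definite: for some $\underline\sigma>0$,
\begin{equation}\label{negative}
a\cdot\sigma a\le-\underline\sigma\,|a|^2\qquad\text{whenever } \textstyle\sum_i a_i=0 .
\end{equation}
These are the hypotheses of \cite{LO}, except that the triangle inequality need not be strict. Let $G_h(z)=(2\pi h)^{-d/2}\exp(-|z|^2/2h)$ and $G=G_1$, and let $0<h\le1$ be the time step.

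\begin{algo}\label{algo}
Given the partition $\chi^{n-1}$, compute $\phi:=\sigma\,G_h*\chi^{n-1}$. Set $\chi^n(x):=\e_i$, where $i$ minimizes $\phi_i(x)$. Ties may be broken in any measurable way.
\end{algo}

We write $\chi^h(t):=\chi^n$ for $t\in[nh,(n+1)h)$. The approximate energy of \cite{EO} is
\[
E_h(u):=\frac1\h\int u\cdot\sigma\,G_h*u\,dx .
\]
For a partition $u\in BV(\T)$ and $i\ne j$, let $\Sigma_{ij}$ be the intersection of the reduced boundaries of $\{u=\e_i\}$ and $\{u=\e_j\}$. The interfacial measure and the interfacial energy are
\[
\mu_u:=\sum_{i\neq j}\sigma_{ij}\,\Hd|_{\Sigma_{ij}},\qquad E(u):=c_0\,\mu_u(\T),\qquad c_0:=\frac1{\sqrt{2\pi}},
\]
and $E(u):=\infty$ if $u\notin BV$. By $\nu$ we denote a unit normal to the interfaces; its sign never matters.

The notation $A\lesssim B$ means $A\le CB$ with $C=C(d,\Lambda,\sigma)$. Constants in $O(\cdot)$ may also depend on the initial energy, the time horizon, and bounds on the test functions and finitely many of their derivatives. They never depend on $h$ or $n$.

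\section{Brakke's formulation and main result}\label{sec:main}

With our normalization of $G_h$, the expected law of motion is $2V=H$, where $V$ is the normal velocity vector and $H$ the mean curvature vector. A smooth closed hypersurface moving by this law satisfies
\[
2\frac{d}{dt}\int_\Sigma\zeta=\int_\Sigma\left(-\zeta|H|^2+H\cdot\nabla\zeta+2\partial_t\zeta\right).
\]
Brakke \cite{Brakke} defines weak solutions by requiring ``$\le$'' for all $\zeta\ge0$. The version for partitions used in \cite{LO} is the following.

\begin{defn}\label{def}
Let $\chi\in BV((0,T)\times\T)$ and $\chi^0\in BV(\T)$ be partitions, and put $d\mu:=d\mu_{\chi(t)}\,dt$ and $\mu^0:=\mu_{\chi^0}$. Then $\chi$ \emph{moves by mean curvature with initial data $\chi^0$} if there is a vector field $H\in L^2(\mu;\R^d)$, parallel to $\nu$ $\mu$-a.e., such that
\begin{equation}\label{defH}
\int(\Id-\nu\otimes\nu):\nabla\xi\,d\mu=-\int H\cdot\xi\,d\mu
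\end{equation}
for all $\xi\in C_c^\infty((0,T)\times\T;\R^d)$, and
\begin{equation}\label{brakke}
\int\left(-\zeta|H|^2+H\cdot\nabla\zeta+2\partial_t\zeta\right)d\mu\ \ge\ -2\int\zeta(0,\cdot)\,d\mu^0
\end{equation}
for all nonnegative $\zeta\in C^\infty([0,T]\times\T)$ with $\zeta(T,\cdot)=0$.
\end{defn}

\begin{thm}[Laux and Otto \cite{LO}]\label{thm}
Let $\chi^0$ be a partition with $E_0:=E(\chi^0)<\infty$ and let $T<\infty$. Every sequence $h\downarrow0$ has a subsequence along which $\chi^h$ converges in $L^1$ and a.e.\ to a partition $\chi\in BV((0,T)\times\T)$. If along this subsequence
\begin{equation}\label{ass}
\int_0^TE_h(\chi^h)\,dt\to\int_0^TE(\chi)\,dt,
\end{equation}
then $\chi$ moves by mean curvature with initial data $\chi^0$.
\end{thm}

\begin{rem}
In Definition 2.1 of the arXiv version of \cite{LO}, the factor $2$ on the right of \eqref{brakke} is missing. This is a misprint. The factor is present in the proof given there, and without it the inequality fails for stationary flat interfaces.
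\end{rem}

\section{The two-step energy and idea of proof}\label{sec:idea}

For $n\ge1$, our energy density is the minimal value found in the thresholding step:
\[
m^n:=\frac1\h\min_i\left(\sigma\,G_h*\chi^{n-1}\right)_i=\frac1\h\,\chi^n\cdot\sigma\,G_h*\chi^{n-1}\ \ge0 .
\]
Minimality and the symmetry of $\sigma$ and $G_h$ give
\begin{equation}\label{monotone}
\int m^{n+1}dx\le\frac1\h\int\chi^{n-1}\cdot\sigma\,G_h*\chi^n\,dx=\int m^n\,dx .
\end{equation}
This is the argument known from threshold networks. It shows no dissipation because the competitor $\chi^{n-1}$ lags two steps behind the minimizer $\chi^{n+1}$. During these two steps the interfaces should move by $2hV=hH$. We therefore displace the competitor by $h\xi$, where $\xi$ is a smooth vector field that will eventually approximate $H$.

All resulting terms are integrals against the same nonnegative density. For $f=f(x,z)$ put
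\[
\av{f}:=\iint f(x,z)\,G(z)\,\rho^n(x,z)\,dx\,dz,\qquad
\rho^n(x,z):=\frac1\h\,\chi^{n-1}(x)\cdot\sigma\chi^n(x+\h z).
\]

\begin{lem}[Exact relations]\label{lem:exact}
For $n\ge1$, smooth functions $\varphi$ and smooth vector fields $\xi,\eta$ on $\T$,
\begin{align}
\int\varphi\,m^n\,dx&=\av{\varphi(x+\h z)},\label{mass}\\
\int\varphi(x)\,m^{n+1}(x+h\xi(x))\,dx&\le\av{\varphi(x)\exp\Big(\h\,\xi(x)\cdot z-\frac h2|\xi(x)|^2\Big)}\quad\text{if }\varphi\ge0,\label{compare}\\
\av{z\cdot\eta(x+\h z)}&=\h\av{(\nabla\cdot\eta)(x+\h z)}.\label{EL}
\end{align}
\end{lem}

Here \eqref{compare} is the displaced version of \eqref{monotone}, and \eqref{EL} is the Euler--Lagrange equation of the thresholding step. We expand the three relations in $\h$ and abbreviate
\[
Q=Q(z):=z\otimes z-\Id .
\]

\begin{cor}[Approximate Brakke inequality]\label{cor:step}
Let $\zeta\ge0$ and $\xi$ be smooth on $\T$, and put $\zeta_h:=\zeta-h\nabla\cdot(\zeta\xi)$. If $h\sup|\nabla\xi|<1$, then for all $n\ge1$
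\begin{equation}\label{onestep}
\int\zeta_h\,\frac{m^{n+1}-m^n}{h}\,dx\le\av{(\Id-Q):\nabla\big(\zeta\xi-\tfrac12\nabla\zeta\big)+\tfrac12\zeta\,\xi\cdot Q\xi}+O(\h).
\end{equation}
\end{cor}

In the limit, $\av{\cdot}$ becomes $c_0$ times the interfacial measure and $Q$ becomes $\nu\otimes\nu$. By \eqref{defH}, the integrand on the right may then be replaced by $-H\cdot(\zeta\xi-\frac12\nabla\zeta)+\frac12\zeta(\xi\cdot\nu)^2$. For $\xi=H$ this equals $\frac12(-\zeta|H|^2+H\cdot\nabla\zeta)$, which is exactly Brakke's rate.

\medskip

The remaining three statements control the Taylor remainders and justify the limit. In the first one, the bounds on $E_h$ and on the dissipation are those of \cite{EO}.

\begin{lem}[A priori estimates]\label{lem:apriori}
For smooth $\varphi\ge0$, $n\ge1$ and $z\in\R^d$,
\begin{gather}
\int\varphi\,m^1dx\le c_0\int\varphi\,d\mu^0+O(\h),\label{initial}\\
\int m^n\,dx\le E_h(\chi^{n-1})\le E_0,\qquad
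\sum_{k\ge1}\frac1\h\int\big|G_{h/2}*(\chi^k-\chi^{k-1})\big|^2dx\lesssim E_0,\label{energy}\\
\frac1\h\int\chi^{n-1}(x)\cdot\sigma v(x+\h z)\,dx\lesssim(1+|z|)E_0\qquad\text{for }v\in\{\chi^{n-1},\chi^n\}.\label{shift}
\end{gather}
In particular, for each fixed $C$,
\begin{equation}\label{moments}
\av{e^{C|z|}}=O(1).
\end{equation}
\end{lem}

Compactness was first proved in \cite{LO16}. We obtain it from the Modica--Mortola trick, applied in space-time as Bronsard and Kohn \cite{BK} did for the Allen--Cahn equation.

\begin{prop}[Compactness]\label{prop:compact}
Every sequence $h\downarrow0$ has a subsequence along which $\chi^h$ converges in $L^1$ and a.e.\ to a partition $\chi\in BV((0,T)\times\T)$, and $E(\chi(t))\lesssim E_0$ for a.e.\ $t$.
\end{prop}

Let $N:=\lfloor T/h\rfloor$, and for $f=f(t,x,z)$ set
\[
L_h(f):=\sum_{n=1}^{N-1}\int_{nh}^{(n+1)h}\av{f(t,\cdot,\cdot)}dt .
\]
Measures in the variables $(t,x,z)$, built from a single iterate, are used in the same way in \cite{LOnotes,LL}. The right-hand side of \eqref{onestep} is even in $z$. For even test functions, one application of the triangle inequality eliminates $\chi^{n-1}$ from $\rho^n$, and there is no need to treat the pairs of phases separately.

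\begin{prop}[Convergence of the moments]\label{prop:limit}
Assume \eqref{ass} along the subsequence of Proposition \ref{prop:compact}. For every continuous function $a$ and every continuous matrix field $A$ on $[0,T]\times\T$,
\[
L_h(a+A:Q)\to c_0\int(a+\nu\cdot A\nu)\,d\mu .
\]
\end{prop}

\section{Proofs}\label{sec:proofs}

We deduce the theorem from the statements of Section \ref{sec:idea} and then prove these in order.

\begin{proof}[Proof of Theorem \ref{thm}]
Proposition \ref{prop:compact} gives the first assertion and shows that $\mu$ is finite. Assume \eqref{ass}.

\step{Step 1: The dual inequality.} We claim that for all smooth $\zeta\ge0$ and $\xi$ on $[0,T]\times\T$, with no condition at $t=T$,
\begin{equation}\label{dual}
-\int\zeta(0,\cdot)\,d\mu^0\le\int\Big(\partial_t\zeta+(\Id-\nu\otimes\nu):\nabla\big(\zeta\xi-\tfrac12\nabla\zeta\big)+\tfrac12\zeta(\xi\cdot\nu)^2\Big)d\mu .
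\end{equation}
Let $\zeta_h^n$ be the function $\zeta-h\nabla\cdot(\zeta\xi)$ at time $nh$. Summation by parts gives
\[
\sum_{n=1}^{N-1}\int\zeta_h^n(m^{n+1}-m^n)\,dx=\int\zeta_h^{N-1}m^Ndx-\int\zeta_h^0\,m^1dx-\sum_{n=1}^{N-1}\int(\zeta_h^n-\zeta_h^{n-1})\,m^ndx .
\]
By $\zeta\geq0$ and \eqref{energy}, the first integral on the right is nonnegative up to $O(h)$. By \eqref{initial} and \eqref{energy}, the second is at most $c_0\int\zeta(0,\cdot)\,d\mu^0+O(\h)$. By \eqref{mass} and \eqref{moments}, the $n$-th term of the last sum is $h\av{\partial_t\zeta(nh,\cdot)}+O(h^{3/2})$. We bound the left-hand side by \eqref{onestep}, applied to $\zeta(nh,\cdot)$ and $\xi(nh,\cdot)$. Replacing the times $nh$ by $t\in[nh,(n+1)h)$ inside $\av{\cdot}$ costs $O(h)$ in total, so that
\[
-c_0\int\zeta(0,\cdot)\,d\mu^0\le L_h\Big(\partial_t\zeta+(\Id-Q):\nabla\big(\zeta\xi-\tfrac12\nabla\zeta\big)+\tfrac12\zeta\,\xi\cdot Q\xi\Big)+O(\h).
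\]
Proposition \ref{prop:limit} now yields \eqref{dual}.

\step{Step 2: Optimization in $\xi$.} Let $\ell(\xi)$ be the left-hand side of \eqref{defH}. Use \eqref{dual} with $\zeta=1$ and the fields $s\xi$, $s\in\R$. This gives a nonnegative polynomial in $s$ of degree at most two, whence
\[
\ell(\xi)^2\le2\mu^0(\T)\int(\xi\cdot\nu)^2d\mu .
\]
Smooth fields are dense in $L^2(\mu;\R^d)$. By the Riesz representation theorem there is $H\in L^2(\mu;\R^d)$ with $\ell(\xi)=-\int H\cdot\xi\,d\mu$ for all smooth $\xi$ on $[0,T]\times\T$, which proves \eqref{defH}. The bound on $\int H\cdot\xi\,d\mu$ extends to all $\xi\in L^2(\mu;\R^d)$. Taking $\xi=H-(H\cdot\nu)\nu$ shows that $H$ is parallel to $\nu$. Now \eqref{dual} reads
\[
-\int\zeta(0,\cdot)\,d\mu^0\le\int\Big(\partial_t\zeta-\zeta H\cdot\xi+\tfrac12H\cdot\nabla\zeta+\tfrac12\zeta(\xi\cdot\nu)^2\Big)d\mu .
\]
Letting $\xi\to H$ in $L^2(\mu;\R^d)$ and multiplying by $2$ gives \eqref{brakke}.
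\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:exact}]
The function $m^n$ is Lipschitz, being a minimum of finitely many smooth functions. On $\{\chi^n=\e_i\}$ it agrees with the $i$-th of them, so the two gradients agree a.e.\ on this set. Thus $\nabla m^n=\frac1\h\sum_i\chi_i^n\nabla(\sigma G_h*\chi^{n-1})_i$ a.e. Since $\nabla G=-zG$, we have for a.e.\ $y$
\[
m^n(y)=\int G(z)\,\rho^n(y-\h z,z)\,dz,\qquad
\nabla m^n(y)=-\frac1\h\int z\,G(z)\,\rho^n(y-\h z,z)\,dz .
\]
Substituting $y=x+\h z$, we obtain \eqref{mass} from the first formula. Inserting both formulas into $-\int\eta\cdot\nabla m^n\,dy=\int(\nabla\cdot\eta)\,m^n\,dy$ gives \eqref{EL}.

For \eqref{compare}, we bound the minimum that defines $m^{n+1}$ at the point $x+h\xi(x)$ by the component selected by $\chi^{n-1}(x)$:
\[
m^{n+1}(x+h\xi(x))\le\frac1\h\,\chi^{n-1}(x)\cdot\sigma\,(G_h*\chi^n)(x+h\xi(x))=\int G\big(z-\h\,\xi(x)\big)\,\rho^n(x,z)\,dz .
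\]
Now use $G(z-\h\,\xi)=G(z)\exp(\h\,\xi\cdot z-\frac h2|\xi|^2)$, multiply by $\varphi$ and integrate.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:step}]
Each Taylor remainder below is bounded by the indicated power of $h$ times $Ce^{C|z|}$, so it is controlled by \eqref{moments}. Functions without an argument are evaluated at $x$.

The map $x\mapsto x+h\xi(x)$ is a diffeomorphism of $\T$, and $\zeta_h$ is chosen so that
\[
\zeta_h(x+h\xi)\det(\Id+h\nabla\xi)=\zeta+O(h^2).
\]
We change variables and apply \eqref{compare} with $\varphi=\zeta+Ch^2$. Expanding the exponential gives
\[
\int\zeta_h\,m^{n+1}dx\le\av{\zeta+\h\,z\cdot\zeta\xi+\frac h2\,\zeta\,\xi\cdot Q\xi}+O(h^{3/2}).
\]
Expanding \eqref{mass} with $\varphi=\zeta_h$ gives
\[
\int\zeta_h\,m^ndx=\av{\zeta+\h\,z\cdot\nabla\zeta+\frac h2(Q+\Id):\nabla^2\zeta-h\nabla\cdot(\zeta\xi)}+O(h^{3/2}).
\]
In the difference of these two lines, the term of order $\h$ is $\h\av{z\cdot\eta}$ with $\eta:=\zeta\xi-\nabla\zeta$. Expanding \eqref{EL} shows that
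\[
\h\av{z\cdot\eta}=-h\av{Q:\nabla\eta}+O(h^{3/2}).
\]
Hence the left-hand side of \eqref{onestep} is at most
\[
\av{-Q:\nabla(\zeta\xi-\nabla\zeta)-\tfrac12(Q+\Id):\nabla^2\zeta+\nabla\cdot(\zeta\xi)+\tfrac12\zeta\,\xi\cdot Q\xi}+O(\h),
\]
which is the right-hand side of \eqref{onestep}.
\end{proof}

For the remaining proofs we write the surface tensions as a norm, by Fr\'echet's embedding of a finite metric space. This device is familiar from the theory of $BV$ maps into metric spaces \cite{Ambrosio}. Let $\|\cdot\|$ be the maximum norm on $\R^P$. By \eqref{metric}, $|\sigma_{ki}-\sigma_{kj}|\le\sigma_{ij}$ with equality for $k=i$, and so
\begin{equation}\label{frechet}
\e_i\cdot\sigma\e_j=\|\sigma\e_i-\sigma\e_j\| .
\end{equation}
For an $\R^P$-valued measure $\lambda$, let $\|\lambda\|$ be its variation measure with respect to this norm. Write $\partial_z:=z\cdot\nabla$. Besides the compactness theorem for $BV$ functions \cite[Theorem 3.23]{AFP}, we use two standard facts.
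\begin{itemize}
\item[(a)] For a partition $u\in BV(\T)$, the sets $\Sigma_{ij}$, $i<j$, are disjoint up to $\Hd$-null sets, and $\partial_zu=\sum_{i<j}(\e_i-\e_j)(z\cdot\nu_i)\Hd|_{\Sigma_{ij}}$, where $\nu_i$ is the inner normal of phase $i$ \cite[Theorems 3.59 and 4.17]{AFP}. By \eqref{frechet} this implies
\begin{equation}\label{variation}
\|\partial_z(\sigma u)\|=\tfrac12|z\cdot\nu|\,\mu_u .
\end{equation}
\item[(b)] The variation is lower semicontinuous: if $g_h\in L^1(\T;\R^P)$ converge to a finite measure $\lambda$ as distributions, then $\int\varphi\,d\|\lambda\|\le\liminf\int\varphi\|g_h\|\,dx$ for all continuous $\varphi\ge0$.
\end{itemize}
We also need the Gaussian integrals
\begin{equation}\label{gauss}
\int\tfrac12|z\cdot\nu|\,G\,dz=c_0,\qquad\int\tfrac12|z\cdot\nu|\,Q\,G\,dz=c_0\,\nu\otimes\nu .
\end{equation}
To check them, take $\nu$ as the first coordinate direction and use the product structure of $G$ together with $\int|z_1|G\,dz=2c_0$ and $\int|z_1|^3G\,dz=4c_0$.

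\begin{proof}[Proof of Lemma \ref{lem:apriori}]
\textit{Step 1: The initial data.} The difference $\sigma\chi^0(\cdot+\h z)-\sigma\chi^0$ is the integral over $s\in(0,\h)$ of the translates $\partial_z(\sigma\chi^0)(\cdot+sz)$. So \eqref{frechet} and \eqref{variation} give
\[
\frac1\h\int\varphi(x)\,\chi^0(x)\cdot\sigma\chi^0(x+\h z)\,dx\le\int\big(\varphi+\h\,|z|\sup|\nabla\varphi|\big)\,\tfrac12|z\cdot\nu|\,d\mu^0 .
\]
Integrate against $G$ and use \eqref{gauss}. Since $m^1\le\frac1\h\chi^0\cdot\sigma G_h*\chi^0$, this proves \eqref{initial}. For $\varphi=1$ it gives $E_h(\chi^0)\le E_0$.

\step{Step 2: Argument for \eqref{energy}.} Minimality gives $\int m^ndx\le E_h(\chi^{n-1})$. Put $\delta:=G_{h/2}*(\chi^n-\chi^{n-1})$, whose components sum to zero. By $G_h=G_{h/2}*G_{h/2}$ and \eqref{negative},
\[
E_h(\chi^n)-E_h(\chi^{n-1})\le E_h(\chi^n)+E_h(\chi^{n-1})-2\int m^ndx=\frac1\h\int\delta\cdot\sigma\delta\,dx\le-\frac{\underline\sigma}\h\int|\delta|^2dx .
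\]
Summation over $n$ gives \eqref{energy}.

\step{Step 3: Argument for \eqref{shift}.} Let $r(z)$ be the left-hand side of \eqref{shift}, and let $s(z)$ be the same expression with $\chi^{n-1}(x)$ replaced by $v(x)$. Then $\int Gr\,dz$ equals $E_h(\chi^{n-1})$ or $\int m^ndx$, so it is at most $E_0$. The triangle inequality in \eqref{metric} yields
\[
s(z)\le r(y)+r(y+z),\qquad s(y+z)\le s(y)+s(z),\qquad r(z)\le r(y)+s(z-y).
\]
Averaging the first inequality over $|y|\le1$ gives $s(z)\lesssim E_0$ for $|z|\le1$. The second then gives $s(z)\lesssim(1+|z|)E_0$ for all $z$. Integrating the third against $G(y)\,dy$ proves \eqref{shift}. The case $v=\chi^n$ implies \eqref{moments}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compact}]
Put $w^n:=G_{h/2}*\chi^n$ for $n\ge0$. Since $|\e_i-\e_j|\lesssim\sigma_{ij}$, estimate \eqref{shift} gives $\int|\chi^n(x+\h z)-\chi^n(x)|\,dx\lesssim\h\,(1+|z|)E_0$. We integrate this against $G_{1/2}$ and against $|\nabla G_{1/2}|$. As $\int\nabla G_{1/2}\,dz=0$, we obtain
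\begin{equation}\label{w}
\frac1\h\int|w^n-\chi^n|\,dx+\int|\nabla w^n|\,dx\lesssim E_0 .
\end{equation}
Let $v^n:=\psi(w^n)$, where $\psi(s):=3s^2-2s^3$ acts on each component. The function $\psi$ is Lipschitz on $[0,1]$ and fixes $0$ and $1$, so \eqref{w} also holds with $v^n$ in place of $w^n$. Moreover $\psi'(0)=\psi'(1)=0$, so by the mean value theorem and Young's inequality
\[
|v^n-v^{n-1}|\lesssim\big(|w^n-\chi^n|+|w^n-w^{n-1}|\big)|w^n-w^{n-1}|\lesssim\h\,|w^n-\chi^n|+\frac1\h|w^n-w^{n-1}|^2 .
\]
With \eqref{w} and \eqref{energy} we find $\sum_{n=1}^N\int|v^n-v^{n-1}|\,dx\lesssim(1+T)E_0$. Thus the piecewise constant interpolation $v^h$ is bounded in $BV((0,T)\times\T)$, and $v^h-\chi^h\to0$ in $L^1$. Along a subsequence, both converge in $L^1$ and a.e.\ to some $\chi\in BV$, which is then a partition. Finally, the bound $\int|\nabla v^h(t)|\,dx\lesssim E_0$ passes to the limit for a.e.\ $t$.
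\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:limit}]
By \eqref{gauss}, it suffices to show that
\begin{equation}\label{L}
L_h(f)\to L(f):=\iint f\,\tfrac12|z\cdot\nu|\,G\,dz\,d\mu
\end{equation}
for every continuous $f(t,x,z)$ that is even in $z$ and satisfies $|f|\le C(1+|z|^2)$.

\step{Step 1: Lower bound for $f\ge0$.} For a.e.\ $t\in(0,T)$ we have $\chi(t)\in BV(\T)$ and $\chi^h(t)\to\chi(t)$ in $L^1(\T)$. Fix such a $t$ and any $z$. For small $h$, the index $n=\lfloor t/h\rfloor$ lies between $1$ and $N-1$. By \eqref{frechet} and the triangle inequality,
\[
\frac{\rho^n(x,z)+\rho^n(x,-z)}2\ge\bigg\|\frac{\sigma\chi^h(t,x+\h z)-\sigma\chi^h(t,x-\h z)}{2\h}\bigg\| .
\]
The difference quotient converges to $\partial_z(\sigma\chi(t))$ as a distribution in $x$. By (b) and \eqref{variation},
\[
\liminf_{h\downarrow0}\int f(t,x,z)\,\frac{\rho^n(x,z)+\rho^n(x,-z)}2\,dx\ge\int f(t,x,z)\,\tfrac12|z\cdot\nu|\,d\mu_{\chi(t)} .
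\]
We integrate against $G(z)\,dz\,dt$. Since $fG$ is even in $z$, Fatou's lemma gives $\liminf L_h(f)\ge L(f)$.

\step{Step 2: Conclusion.} By \eqref{mass}, \eqref{energy}, \eqref{ass} and \eqref{gauss},
\[
L_h(1)=h\sum_{n=1}^{N-1}\int m^ndx\le\int_0^TE_h(\chi^h)\,dt\to\int_0^TE(\chi)\,dt=L(1).
\]
If $f$ is bounded, \eqref{L} therefore follows from Step 1 applied to $\sup|f|\pm f$. In general, let $f_R$ be the truncation of $f$ at the levels $\pm R$. Then $|f-f_R|\le f^2/R$, while $L(f^2)$ is finite and $L_h(f^2)$ is bounded by \eqref{moments}. Letting first $h\downarrow0$ and then $R\uparrow\infty$ proves \eqref{L}.
\end{proof}

\end{document}
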